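# Exact universal statistics of dissipation at dissipative quantum critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the nonadiabatic entropy production of a bosonic Gaussian Lindbladian that is ramped slowly to a critical point. Its complete generating function converges to a ratio of gamma functions, which depends only on the number of soft modes and the gap exponent. For a linear ramp of the open Dicke model, the mean tends to $[2-\gamma_E+\ln(\pi/4)]/4\approx0.2953$ for all frequencies and loss rates. The proof covers any finite number of modes and bounds the error. We also show that the power law previously proposed for this quantity can fail, and we prove it as an upper bound under hypotheses that do not require Gaussianity. Finally, we prove that a nonlinear laser with saturation photon number $N$ displays the universal statistics for ramp durations $1\ll\tau\ll N$ and loses them for $\tau\gg N$.

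**Introduction.**—A system driven towards a continuous phase transition falls behind the drive, because its relaxation time diverges. The Kibble–Zurek mechanism [1] converts this observation into power laws for defects and for dissipated work [2]. A nonequilibrium steady state dissipates even when nothing is varied. At a dissipative quantum phase transition (DQPT), the cost of driving is therefore measured by the nonadiabatic entropy production $\Sigma_{\rm na}$ [3,4].

Bettmann, Lacerda, Mitchison and Goold [5] studied this quantity for a ramp of duration $\tau$ that ends at a second-order DQPT. Suppose that the Liouvillian gap closes as $|g-g_c|^\gamma$ and that the Kubo–Mori–Bogoliubov quantum Fisher information (QFI) diverges as $|g-g_c|^{-\alpha}$. Combining a thermodynamic metric [6] with a freeze-out argument, they obtained

$$\Sigma_{\rm na}\sim\tau^{(\alpha-2)/(\gamma+1)}.\tag{1}$$

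For Gaussian systems with one soft mode they found $\alpha=2$, so that $\Sigma_{\rm na}$ reaches a plateau. They did not determine its height, or whether it depends on the model.

Qiao, Xu and Quan [7] have since derived the exponents of all work cumulants for critical systems in a thermal bath. Li and Wang [8] have analysed finite-size scaling of ramps in the open Dicke model. Rate-independent defect statistics are known exactly for closed fully connected systems [9], but we know of no counterpart for the entropy production at a DQPT.

Here we show that the plateau is a universal number, and that all fluctuations about it are universal too. Let $m$ be the number of soft modes and let $b=\gamma/(1+\gamma)$. Our central result is that the generating function of the nonadiabatic entropy production obeys

$$G_\tau(\lambda)=\left\{\Gamma(1-b)^\lambda\left[\frac{\Gamma(b)}{\Gamma(b-\lambda b)}+\frac{\lambda}{\Gamma(1-\lambda b)}\right]\right\}^{-m/2}+O\big(\tau^{-1/(1+\gamma)}\big).\tag{2}$$

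In particular, with $\psi$ the digamma function,

$$\Sigma_{\rm na}=\frac m2\big[\ln\Gamma(1-b)+b\,\psi(1+b)\big]+O\big(\tau^{-1/(1+\gamma)}\big).\tag{3}$$

The derivation uses no adiabatic–impulse approximation. We then examine when Eq. (1) holds, and how Eq. (2) emerges in a finite interacting system.

**Setup.**—Let $\epsilon=1-t/\tau$ and $\dot\rho=\mathcal L_\epsilon\rho$. The critical point is $\epsilon=0$. We write $\pi$ for the instantaneous steady state, in which the system starts. Then

$$\Sigma_{\rm na}(t)=-\int_0^t dt'\,{\rm Tr}\big[\dot\rho\,(\ln\rho-\ln\pi)\big].\tag{4}$$

We describe fluctuations by the generating function

$$G_t(\lambda)={\rm Tr}[\rho_t^\lambda X_t],\qquad \dot X=\pi^{-\lambda/2}\mathcal L_\epsilon\big(\pi^{\lambda/2}X\pi^{\lambda/2}\big)\pi^{-\lambda/2},\qquad X_0=\rho_0^{1-\lambda}.\tag{5}$$

For imaginary $\lambda$ the factors $\pi^{\pm\lambda/2}$ are unitary. Other values of $\lambda$ are reached by analytic continuation. Differentiation gives $-\partial_\lambda\ln G_t|_{\lambda=0}=\Sigma_{\rm na}(t)$.

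When the dynamics reduces to jumps between fixed eigenstates of $\pi$, as in a laser, $G_t=\langle e^{-\lambda\sigma}\rangle$. Here

$$\sigma=\ln\frac{\rho_0(n_0)}{\rho_t(n_t)}+\sum_{\text{jumps }n\to n'}\ln\frac{\pi(n')}{\pi(n)}\tag{6}$$

is the stochastic nonadiabatic entropy production [3,4]. In general, Eq. (5) defines a quasiprobability of the kind introduced by Kwon and Kim [10]. Statements about the mean do not depend on this choice.

Consider finitely many modes with quadratures $R$, where $[R_a,R_b]=J_{ab}$ and $J=i\Omega$ with $\Omega$ the symplectic form. The Hamiltonian is a quadratic form in $R$ and the jump operators are linear forms. The covariance matrix obeys

$$\dot\Theta=-W\Theta-\Theta W^{\mathsf T}+Y,$$

and complete positivity means that $Y_+:=Y+\frac12(WJ+JW^{\mathsf T})\ge0$. We make three assumptions.

1. $W$ and $Y$ are $C^1$ in $\epsilon\in[0,1]$, and all eigenvalues of $W$ have positive real part for $\epsilon>0$.
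2. At $\epsilon=0$, exactly $m\ge1$ eigenvalues $\mu_j$ lie on the imaginary axis, and they are simple. Near this point, ${\rm Re}\,\mu_j=c_j(\epsilon)\epsilon^\gamma$ with $\gamma\ge1$, $c_j\in C^1$ and $c_j(0)>0$.
3. No mode is dark: $l^\dagger Y_+l>0$ for every left eigenvector $l^\dagger$ of $W$ and every $\epsilon\in[0,1]$.

A generic $\mathbb Z_2$ transition has $m=1$, and an oscillatory instability has $m=2$. A linear ramp generically gives $\gamma=1$, while $g_c-g\propto\epsilon^r$ gives $\gamma=r$.

**Universality of dissipation.**—Define the freeze-out scale and the scaling variables

$$\epsilon_*=\tau^{-1/(1+\gamma)},\qquad u_j=\frac{2c_j(0)\,\tau\epsilon^{1+\gamma}}{1+\gamma}.$$

Let $U$ be Tricomi's confluent hypergeometric function. Put $A=(1-\lambda)b$ and $x_0(u)=u^be^u\Gamma(1-b,u)$, and set

$$\Phi(\lambda,u)=u^Ax_0^\lambda\Big[U(A,b+1,u)+\lambda\big(x_0^{-1}-1\big)U(A,b,u)\Big].\tag{7}$$

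**Theorem 1.** *Under assumptions 1–3 there is $\lambda_0>0$ such that, for every fixed $L$,*

$$\ln G_t(\lambda)=-\frac12\sum_{j=1}^m\ln\Phi(\lambda,u_j)+O(\epsilon_*)\tag{8}$$

*as $\tau\to\infty$, uniformly for complex $|\lambda|\le\lambda_0$ and $0\le\epsilon\le L\epsilon_*$. At $\epsilon=0$ this is Eq. (2).*

The proof is in Appendices A–C. We map Eq. (5) exactly onto a classical Ornstein–Uhlenbeck problem, solve its soft part, and bound the effect of all other modes. Riccati equations of the type that appears are familiar from the work statistics of harmonic traps [11] and from photon counting in Gaussian networks [12].

By Cauchy's estimate, every cumulant converges with error $O(\epsilon_*)$. The mean accumulates during the ramp according to

$$\Sigma_{\rm na}(t)=\sum_j\mathcal F(u_j)+O(\epsilon_*),\qquad \mathcal F(u)=\frac12\int_u^\infty\frac{(1-x_0)^2}{x_0}\,du'.\tag{9}$$

This one function covers both the quasiadiabatic and the impulse regime of Ref. [5], whose boundary lies at $u=2b$. Expanding the logarithm of Eq. (2) gives Eq. (3) and the limiting variance

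$$\frac m2\Big[1+2b\big(\psi(b)+\gamma_E\big)+b^2\psi'(b)\Big],\tag{10}$$

where $\gamma_E$ is Euler's constant.

**Bosonic Gaussian DQPTs.**—The open Dicke model in its normal phase satisfies our assumptions with $m=\gamma=1$ (Appendix D). So does the parametric oscillator, which is the Gaussian limit of the Kerr model. For any linear ramp from a nonzero coupling to threshold, the mean and the variance therefore tend to

$$\frac{2-\gamma_E+\ln(\pi/4)}4\approx0.2953,\qquad \frac12-\ln2+\frac{\pi^2}{16}\approx0.4237.\tag{11}$$

Both values double at an oscillatory instability. Their ratio is about $1.43$, whereas slowly driven classical systems with a gap give the ratio $2$ [13].

Theorem 1 makes no reference to the QFI, and this matters. Take a parametric oscillator whose pump phase turns while its amplitude approaches threshold tangentially:

$$H=\tfrac i2\big(\mathcal Ea^{\dagger2}-\mathcal E^*a^2\big),\qquad \mathcal E=(1-\epsilon^3/2)\,e^{2i\epsilon},\tag{12}$$

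with dissipator $2\mathcal D[a]$, where $\mathcal D[a]\rho=a\rho a^\dagger-\frac12\{a^\dagger a,\rho\}$. This Gaussian model has one soft mode and $\gamma=3$. Its QFI is asymptotic to $4\epsilon^{-3}$ (Appendix D), so $\alpha=3$.

Equation (1) would give $\Sigma_{\rm na}\sim\tau^{1/4}$. In fact,

$$\Sigma_{\rm na}\to\tfrac12\big[\ln\Gamma(\tfrac14)+\tfrac34\psi(\tfrac74)\big]\approx0.7368.$$

The leading part of the QFI comes from the turning of the squeezing axis, which the fast mode follows easily. Thus neither Eq. (1) nor $\alpha=2$ holds for every single-soft-mode Gaussian transition, although the plateau predicted in Ref. [5] survives.

**Beyond Gaussian criticality.**—Equation (1) can be proved as an upper bound for general Lindbladians. Let $D$ denote the quantum relative entropy.

**Proposition 2.** *Let $0\le\alpha<2$ and $\alpha+\gamma>1$. Suppose that, along the ramp and for $0\le\theta\le\theta_0$,*

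$$\dot\Sigma_{\rm na}\ge c\,\epsilon^\gamma D(\rho_t\Vert\pi),\qquad \Lambda(\theta):=\ln{\rm Tr}\,e^{\ln\pi+\theta\,\partial_\epsilon\ln\pi}\le K\theta^2\epsilon^{-\alpha}.\tag{13}$$

*Then $\Sigma_{\rm na}\le K'K\tau^{(\alpha-2)/(\gamma+1)}$ for large $\tau$, where $K'$ depends only on $c$, $\alpha$ and $\gamma$.*

The first hypothesis follows from a modified logarithmic Sobolev inequality, which is stronger than a gap. The second extends the QFI bound to finite tilts, since $\Lambda''(0)$ is the QFI. For exponential families it follows from the QFI bound itself.

The exponent is attained. Appendix E treats a lattice of amplifiers in $d\le3$ dimensions, with $\gamma=1$ and $\alpha=2-d/2$. Its entropy production per site satisfies

$$\lim_{\tau\to\infty}\tau^{d/4}\,\Sigma_{\rm na}=\frac{v_d}{(2\pi)^d}\int_0^\infty(2u)^{d/4}\,\frac{(1-x_0)^2}{x_0}\,du,\tag{14}$$

where $b=1/2$ and $v_d$ is the volume of the unit ball. The exponent agrees with Refs. [5,7], and Eq. (14) supplies the amplitude.

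Finally, consider a finite interacting system, the Scully–Lamb laser [14]:

$$\mathcal L=-i\omega[a^\dagger a,\,\cdot\,]+\mathcal D[a]+g\,\mathcal D\big[(1+a^\dagger a/N)^{-1/2}a^\dagger\big].\tag{15}$$

We take $\omega\neq0$ and ramp the gain as $g=1-(1-g_0)\epsilon$, with fixed $0<g_0<1$.

**Theorem 3.** *(a) For large $\tau\le N$,*

$$\Sigma_{\rm na}=\tfrac12\big[2-\gamma_E+\ln(\pi/4)\big]+O\big(\tau^{-1/2}+\tau/N\big).$$

*If $\tau\to\infty$ and $\tau/N\to0$, then $\sigma$ converges in distribution to the law whose generating function is Eq. (2) with $m=2$ and $b=1/2$.*

*(b) If $\tau/N$ exceeds a fixed constant, then $\Sigma_{\rm na}=O(N/\tau)$.*

The window $1\ll\tau\ll N$ is therefore sharp. The proof, in Appendix F, uses the full generating function to control the nonlinearity.

**Conclusion.**—At a Gaussian dissipative critical point, a slow ramp produces an amount of entropy whose entire statistics is fixed by $m$ and $\gamma$. Frequencies, loss rates, gapped modes and the initial coupling affect only corrections that vanish for slow ramps. The laser shows that these statistics are realized in a finite nonlinear system, where $\sigma$ is a function of the photon-number record.

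Theorem 1 does not cover coherent displacements, exceptional points at criticality, or ramps that continue into the ordered phase. We expect an analogue of Theorem 3 for the finite Dicke and Kerr models, but we have not proved it.

## Appendix A: Mapping to a classical Ornstein–Uhlenbeck problem

We use Weyl symbols on phase space $z$, with the measure normalized so that the trace of a product of two operators is the integral of the product of their symbols.

For a faithful zero-mean Gaussian state with precision matrix $P=\Theta^{-1}$, put

$$B={\rm artanh}(JP/2),\qquad f_\lambda(P)=2J\tanh\lambda B.$$

The state is proportional to $e^{-R^{\mathsf T}JBR}$. Williamson's normal form [15] and the single-mode thermal formula give the symbol of its $\lambda$th power:

$$(\det P)^{\lambda/2}\,h(P)\,e^{-z^{\mathsf T}f_\lambda(P)z/2},\qquad h=\frac{(\det\cosh B)^{\lambda/2}}{(\det\cosh\lambda B)^{1/2}}.\tag{A1}$$

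For small $|\lambda|$, the functions $h$ and $f_\lambda$ are analytic wherever $JP/2$ has spectral radius below one, even if $P$ is singular. Their power series show that

$$f_\lambda(P)=\lambda P+P(\cdots)P,\qquad \cosh\lambda B=1+(\cdots)P,\tag{A2}$$

where the bracketed factors are analytic.

From now on, $B$ refers to the steady state, whose precision is $\bar P=\bar\Theta^{-1}$. Write $P_\lambda=f_\lambda(\bar P)$ and $C=\cosh\lambda B$. Let $\varpi$ be the symbol of $\pi^\lambda$, and let $w$ be $\varpi$ times the symbol of $X$.

Since $\pi^{-s}R\pi^s=e^{-2sB}R$, the generator in Eq. (5) is a quadratic form in left and right multiplication by $R$. At frozen $\epsilon$, it therefore acts on $w$ as a quadratic form in $z$ and $\nabla$, plus a constant. Three facts determine this operator.

First, it conserves $\int w={\rm Tr}[\pi^{\lambda/2}X\pi^{\lambda/2}]$. Hence it has the Fokker–Planck form

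$$\nabla\cdot(W_\lambda z\,w)+\tfrac12\nabla\cdot Y_\lambda\nabla w.$$

Second,

$$\int z\,w={\rm Tr}\big[\tfrac12\{R,\pi^\lambda\}X\big]=C\,{\rm Tr}\big[R\,\pi^{\lambda/2}X\pi^{\lambda/2}\big].$$

The last trace evolves with drift $W$, so $W_\lambda=CWC^{-1}$.

Third, $X=\pi^{1-\lambda}$ is stationary. The stationary covariance is therefore

$$\bar\Xi=(P_\lambda+P_{1-\lambda})^{-1}=C\big(\bar\Theta-\tfrac14JP_\lambda J\big)C^{\mathsf T}.\tag{A3}$$

The second equality uses $JC^{\mathsf T}=CJ$, $\bar\Theta=\frac12(\coth B)J$, and the scalar identity

$$\big[\cosh^2\lambda y\,\big(\tanh\lambda y+\tanh(1-\lambda)y\big)\big]^{-1}=\coth y-\tanh\lambda y.$$

The ramp adds the term $(\partial_t\ln\varpi)\,w$. Here

$$\partial_t\ln\varpi=-\tfrac12z^{\mathsf T}\dot P_\lambda z+\tfrac12{\rm Tr}[\dot P_\lambda\bar\Xi],$$

where the constant is fixed by ${\rm Tr}[\pi^{1-\lambda}\partial_t\pi^\lambda]=\lambda\,{\rm Tr}\,\dot\pi=0$.

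Thus $w$ remains Gaussian. Its covariance $\Xi$ and mass $\mathcal N$ start at $\bar\Xi$ and $1$, and obey

$$\dot\Xi=-W_\lambda(\Xi-\bar\Xi)-(\Xi-\bar\Xi)W_\lambda^{\mathsf T}-\Xi\dot P_\lambda\Xi,\qquad \frac{d\ln\mathcal N}{dt}=-\frac12{\rm Tr}\big[\dot P_\lambda(\Xi-\bar\Xi)\big].\tag{A4}$$

At $\lambda=0$ we have $\Xi=\Theta_t$. With $P=\Theta_t^{-1}$, a final Gaussian integral gives

$$G_t=\mathcal N\,\frac{h(P)}{h(\bar P)}\left(\frac{\det P}{\det\bar P}\right)^{\lambda/2}\det\big[1+\Xi\,(f_\lambda(P)-P_\lambda)\big]^{-1/2}.\tag{A5}$$

This identity holds near $\lambda=0$, and its right-hand side provides the analytic continuation.

## Appendix B: Solution of the soft-mode equation

The scalar problem that we need is

$$x'=x-1+\frac bu\,x(1-\lambda x),\qquad x(\infty)=1.\tag{B1}$$

The substitution $1/x=1-f'/f$ turns it into Kummer's equation, $uf''+(b-u)f'-Af=0$. Taking $f=U(A,b,u)$ and using $f-f'=U(A,b+1,u)$ [16], we obtain

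$$x_\lambda(u)=\frac{U(A,b,u)}{U(A,b+1,u)},\qquad 1-x_\lambda=\frac{A\,U(A+1,b+1,u)}{U(A,b+1,u)}.$$

At $\lambda=0$ this is the function $x_0$ of the main text, since $U(b,b+1,u)=u^{-b}$.

We use the standard limits [16], which are uniform for small $\lambda$. As $u\to\infty$, $U(A,\cdot,u)\simeq u^{-A}$. As $u\to0$,

$$U(A,b,u)\to\frac{\Gamma(1-b)}{\Gamma(1-\lambda b)},\qquad u^bU(A,b+1,u)\to\frac{\Gamma(b)}{\Gamma(A)}.\tag{B2}$$

It follows that $u^b(1+u)^{A-b}U(A,b+1,u)$ is jointly continuous in $\lambda$ and $u\in[0,\infty]$. It equals one at $\lambda=0$, so it is bounded away from zero for small $\lambda$. The same limits then give

$$|x_\lambda|\le Kx_0,\qquad x_0\asymp\Big(\frac u{1+u}\Big)^b,\qquad |1-x_\lambda|\le\frac K{1+u}.\tag{B3}$$

Here and below, $K$ and $c$ denote positive constants independent of $\tau$ and $\lambda$.

Equation (B1) can be rewritten as $\lambda b(x-1)/u=\partial_u\ln(u^Af/x)$. Therefore

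$$\lambda b\int_u^\infty\frac{x_\lambda-1}{u'}\,du'=-\ln\big[u^AU(A,b+1,u)\big].\tag{B4}$$

Inserting Eq. (B2) and $x_0\simeq\Gamma(1-b)u^b$ into Eq. (7) shows that $\Phi(\lambda,0)$ is the expression in braces in Eq. (2).

Equation (B4) also gives

$$\partial_\lambda\ln\Phi\big|_{\lambda=0}=b\int_u^\infty\frac{1-x_0}{u'}\,du'+\ln x_0+1-x_0.$$

This vanishes at infinity. By Eq. (B1), its derivative is $-(1-x_0)^2/x_0$, which yields Eq. (9).

## Appendix C: Proof of Theorem 1

We use one standard fact about slowly varying linear systems [17]. Suppose that $\mathcal A(\epsilon)$ and its derivative are bounded, and that the eigenvalues of $\mathcal A$ have real parts bounded below by a positive constant. Then, for large $\tau$, the propagator of $\dot y=-\mathcal Ay$ is bounded by $Ke^{-c(t-t')}$.

### 1. Steady state

The Lyapunov equation gives

$$\bar\Theta+\frac J2=\int_0^\infty e^{-Ws}\,Y_+\,e^{-W^{\mathsf T}s}\,ds.$$

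Assumption 3 is the Hautus controllability condition, so the integral over $s\in[0,1]$ is positive definite for every $\epsilon\in[0,1]$. By compactness and transposition, $\bar\Theta\pm J/2\ge c$. Hence $\bar\Theta\ge c$, and $J\bar P/2$ has spectral radius at most $1/(1+2c)$.

On a small interval $[0,\epsilon_1]$, choose a $C^1$ matrix $S$ such that

$$\tilde W=S^{-1}WS={\rm diag}(\mu_j)\oplus W_f,$$

with $W_f$ uniformly stable. The labels $s$ and $f$ denote soft and fast blocks, and $S_s$ denotes the first $m$ columns of $S$.

Define $\mathcal A\xi=\tilde W\xi+\xi\tilde W^\dagger$. This map preserves the blocks, and it multiplies the soft diagonal entries by $2c_j\epsilon^\gamma$. On the remaining entries it is invertible even at $\epsilon=0$, because the $\mu_j$ are distinct.

Since $Y\ge Y_+/2$, the soft diagonal entries of $S^{-1}YS^{-\dagger}$ are positive. We rescale the columns of $S_s$ to make them equal to $2c_j(\epsilon)$.

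Let $*$ stand for any matrix that is $C^1$ up to $\epsilon=0$. Solving the Lyapunov equation gives

$$S^{-1}\bar\Theta S^{-\dagger}=\begin{pmatrix}\epsilon^{-\gamma}+*&*\\ *&Q\end{pmatrix},$$

where $Q\ge c$ is $C^1$. Block inversion then gives

$$S^\dagger\bar PS=\begin{pmatrix}\epsilon^\gamma+\epsilon^{2\gamma}*&\epsilon^\gamma*\\ \epsilon^\gamma*&Q^{-1}+\epsilon^\gamma*\end{pmatrix}.\tag{C1}$$

Thus $\bar P$, $P_\lambda$ and $C$ are $C^1$ up to the critical point.

Put $T=CS$ and $T'=S^\dagger C^{\mathsf T}$. By Eqs. (A2) and (C1), $CS_s=S_s+\epsilon^\gamma*$. Consequently, $p=T'P_\lambda T$ has soft block $\lambda\epsilon^\gamma+\epsilon^{2\gamma}*$ and mixed blocks $\epsilon^\gamma*$.

The matrices $E=T^{-1}\dot T$ and $E'=\dot T'T'^{-1}$ are $O(1/\tau)$. Hence $k:=T'\dot P_\lambda T=\dot p-E'p-pE$ satisfies

$$k=O(1/\tau),\qquad k_{ss}=-\frac{\lambda\gamma\epsilon^{\gamma-1}}\tau+O\Big(\frac{\epsilon^\gamma}\tau\Big).\tag{C2}$$

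### 2. Dynamics

For $\epsilon\ge\epsilon_1$, the drift $W_\lambda$ is uniformly stable. As long as $\|\Xi-\bar\Xi\|\le1$, Eq. (A4) forces $\Xi-\bar\Xi$ only at order $1/\tau$. Therefore $\Xi-\bar\Xi=O(1/\tau)$ and $\ln\mathcal N=O(1/\tau)$ on this interval.

For $\epsilon\le\epsilon_1$, write $\Xi=T\xi T'$. Equation (A4) becomes

$$\dot\xi=-\mathcal A(\xi-\bar\xi)-E\xi-\xi E'-\xi k\xi.$$

By Eq. (A3), $\bar\xi=(\epsilon^{-\gamma}\oplus0)+\xi_r$ with $\xi_r\in C^1$. Decompose

$$\xi=\xi_r+(V\oplus0)+\eta,\qquad V={\rm diag}(v_j)+\delta,\qquad v_j=\epsilon^{-\gamma}x_\lambda(u_j),$$

where $\eta$ has no soft block. At $\epsilon_1$, both $\delta$ and $\eta$ are $O(1/\tau)$.

Equation (B1) is equivalent to

$$\dot v_j=-2c_j(0)(\epsilon^\gamma v_j-1)+\lambda\gamma\epsilon^{\gamma-1}v_j^2/\tau.$$

With $\ell=\epsilon+\epsilon_*$, Eq. (B3) gives

$$|v_j|\le K\ell^{-\gamma},\qquad |\epsilon^\gamma v_j-1|\le\frac K{\tau\ell^{1+\gamma}}.\tag{C3}$$

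Replacing $c_j(0)$ by $c_j(\epsilon)$ in the equation for $v_j$ therefore costs only $O(\ell^{-\gamma}/\tau)$.

Suppose provisionally that $\|\delta\|\le\ell^{-\gamma}$ and $\|\eta\|\le1$, in Frobenius norm. Then $\xi=(V\oplus0)+O(1)$, and Eq. (C2) gives

$$\dot V=-\mathcal A(V-\epsilon^{-\gamma})+\frac{\lambda\gamma\epsilon^{\gamma-1}}\tau V^2+O\Big(\frac{\ell^{-\gamma}}\tau\Big),\qquad \dot\eta=-\mathcal A\eta+O\Big(\frac{\ell^{-\gamma}}\tau\Big).$$

The map $\mathcal A$ is uniformly stable outside the soft block, and $\ell^{-\gamma}$ increases with time. Hence $\eta=O(\ell^{-\gamma}/\tau)$.

On the soft block, $\mathcal A$ multiplies each entry by a number whose real part is at least $c\epsilon^\gamma$. Subtracting the equation for $v_j$ gives

$$\frac d{dt}\|\delta\|\le\Big(-c\epsilon^\gamma+\frac K{\tau\ell}\Big)\|\delta\|+\frac{K\ell^{-\gamma}}\tau.$$

Change variables to $s=\epsilon/\epsilon_*$, so that $dt=-\epsilon_*^{-\gamma}ds$. The damping rate becomes $cs^\gamma-K/(1+s)$. This exceeds a constant times $(1+s)^\gamma$ outside a fixed bounded interval, on which it is bounded.

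The propagator from $s'$ to $s<s'$ is thus at most $Ke^{-c(1+s)^\gamma(s'-s)}$. Integrating the source term, we obtain

$$\|\delta\|\le\frac{K\ell^{-2\gamma}}\tau\le K\epsilon_*\ell^{-\gamma},\qquad \|\eta\|\le\frac{K\ell^{-\gamma}}\tau\le K\epsilon_*.\tag{C4}$$

For large $\tau$ these bounds are strictly stronger than the provisional ones. By continuity they hold throughout the ramp.

### 3. Generating function

Equations (A4) and (C2)–(C4) give

$$\frac{d\ln\mathcal N}{dt}=\frac{\lambda\gamma}{2\tau\epsilon}\sum_j\big[x_\lambda(u_j)-1\big]+O\big(\tau^{-2}\ell^{-1-\gamma}\big).$$

The remainder integrates to $O(\epsilon_*)$. In the main term we use $\gamma\,d\epsilon/\epsilon=b\,du/u$, and extend the integral to $u=\infty$ at a cost $O(1/\tau)$. By Eq. (B4),

$$\ln\mathcal N=-\frac12\sum_j\ln\big[u_j^AU(A,b+1,u_j)\big]+O(\epsilon_*).\tag{C5}$$

Now let $0<\epsilon\le L\epsilon_*$. By Eq. (C4), $\xi_{ss}={\rm diag}(v_j)+O(\epsilon_*^{1-\gamma})$, and the other blocks of $\xi$ are $O(1)$.

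At $\lambda=0$, the entries $v_j^0=\epsilon^{-\gamma}x_0(u_j)$ are of order $\epsilon_*^{-\gamma}$, and $\xi_{ff}=Q+O(\epsilon_*)$. Block inversion gives

$$P-\bar P=O(\epsilon_*),\qquad PS_s=O(\epsilon_*^\gamma),\qquad S_s^\dagger PS_s={\rm diag}(1/v_j^0)+O(\epsilon_*^{1+\gamma}),$$

and the Schur determinant formula gives

$$\frac{\det P}{\det\bar P}=\big[1+O(\epsilon_*)\big]\prod_jx_0(u_j)^{-1}.$$

Hence $h(P)/h(\bar P)=1+O(\epsilon_*)$. By Eq. (A2),

$$T'\big[f_\lambda(P)-P_\lambda\big]T=\begin{pmatrix}\lambda\,{\rm diag}(1/v_j^0-\epsilon^\gamma)+O(\epsilon_*^{1+\gamma})&O(\epsilon_*^\gamma)\\ O(\epsilon_*^\gamma)&O(\epsilon_*)\end{pmatrix}.$$

After multiplication on the left by $\xi$, the $sf$ block is $O(1)$, the $fs$ block is $O(\epsilon_*^\gamma)$ and the $ff$ block is $O(\epsilon_*)$. The last determinant in Eq. (A5) is therefore

$$\prod_j\Big[1+\lambda\,x_\lambda(u_j)\big(x_0(u_j)^{-1}-1\big)\Big]+O(\epsilon_*).$$

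By Eq. (B3), it is bounded away from zero for small $\lambda_0$. Combining these factors with Eq. (C5) gives Eq. (8).

Finally, the coefficients of Eq. (5) depend continuously on $\bar P$, so they extend to $\epsilon=0$. All our bounds are uniform as $\epsilon\to0$, so Eq. (8) holds at the endpoint as well. ∎

## Appendix D: Dicke model and parametric oscillator

The Dicke model in its normal phase has

$$H=\omega_ca^\dagger a+\omega_za_2^\dagger a_2+g(a+a^\dagger)(a_2+a_2^\dagger)$$

and dissipator $2\kappa\mathcal D[a]$, with $\omega_c,\omega_z,\kappa>0$. The characteristic polynomial of $-W$ is

$$\big[(s+\kappa)^2+\omega_c^2\big](s^2+\omega_z^2)-4g^2\omega_c\omega_z=s^4+e_1s^3+e_2s^2+e_3s+e_4.$$

The coefficients $e_1$, $e_2$ and $e_3$ are positive. Moreover,

$$e_4=4\omega_c\omega_z(g_c^2-g^2),\qquad e_1e_2e_3-e_3^2-e_1^2e_4=16\kappa^2g^2\omega_c\omega_z,$$

where $g_c^2=\omega_z(\omega_c^2+\kappa^2)/4\omega_c$.

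The Routh–Hurwitz criterion gives stability for $0<g<g_c$. At $g_c$ there is one simple zero root, and the remaining cubic is stable. The soft eigenvalue is asymptotic to $e_4/e_3$, so $m=\gamma=1$.

The matrix $Y_+$ equals $\kappa(1+J)$ on the cavity and vanishes on the second mode. A dark left eigenvector thus corresponds to a linear combination of operators whose cavity part is proportional to one ladder operator.

Because the coupling involves only $a+a^\dagger$, the eigenvalue equation for the coefficient of $i(a^\dagger-a)$ closes on the cavity. A nonzero cavity part then forces $s=-\kappa\pm i\omega_c$, which is not a root for $g>0$. If the cavity part is zero, the coupling forces the whole vector to vanish. This verifies assumption 3.

A parametric oscillator with pump $\mathcal E\ne0$, detuning $\omega$ and dissipator $2\kappa\mathcal D[a]$ has drift eigenvalues $\kappa\pm\sqrt{|\mathcal E|^2-\omega^2}$. It has no dark mode, because the pump mixes $a$ with $a^\dagger$.

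For Eq. (12), the eigenvalues are $\epsilon^3/2$ and $2-\epsilon^3/2$. The steady-state variances are $v_+=\epsilon^{-3}$ and $v_-=(4-\epsilon^3)^{-1}$, along axes rotated by the angle $\epsilon$.

Write $\pi\propto e^{-R^{\mathsf T}MR/2}$. Then $M=\beta\bar\Theta^{-1}$, where $\beta=2\nu\,{\rm artanh}(1/2\nu)$ and $\nu^2=v_+v_-$. The factor $\beta$ is analytic in $\epsilon^3$ and tends to one. With primes denoting $\partial_\epsilon$, the QFI is

$$-\frac12{\rm Tr}[M'\bar\Theta']=-\frac12\sum_\pm\Big(\frac\beta{v_\pm}\Big)'v_\pm'+\beta\,\frac{(v_+-v_-)^2}{v_+v_-}=\frac4{\epsilon^3}+O(\epsilon^{-2}).$$

## Appendix E: The power law as an upper bound

*Proof of Proposition 2.* The argument is a version of the relative entropy method [18]. Write $D=D(\rho_t\Vert\pi)$. The Gibbs variational principle and Eq. (13) give

$$\frac d{dt}(D+\Sigma_{\rm na})=\frac1\tau{\rm Tr}[\rho_t\,\partial_\epsilon\ln\pi]\le\frac1\tau\Big(\frac D\theta+K\theta\epsilon^{-\alpha}\Big).$$

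For $\epsilon\ge\epsilon_*$, choose $\theta=2/(c\tau\epsilon^\gamma)$. The first term on the right is then at most $\dot\Sigma_{\rm na}/2$. At $\epsilon_*$ we obtain

$$D+\tfrac12\Sigma_{\rm na}\le\frac{2K}{c\tau}\int_{\epsilon_*}^1\epsilon^{-\alpha-\gamma}\,d\epsilon=O(K\epsilon_*^{2-\alpha}).$$

For $\epsilon<\epsilon_*$, choose $\theta=\epsilon^{\alpha/2}\epsilon_*^{1-\alpha/2}$. Then

$$\int_0^{\epsilon_*}\frac{d\epsilon}\theta=\frac2{2-\alpha},\qquad \int_0^{\epsilon_*}\theta\,\epsilon^{-\alpha}\,d\epsilon=\frac{2\epsilon_*^{2-\alpha}}{2-\alpha}.$$

Gronwall's inequality preserves the bound $O(K\epsilon_*^{2-\alpha})$ up to $\epsilon=0$. Both choices of $\theta$ are $O(\epsilon_*)$, so they are admissible for large $\tau$. ∎

*Lattice of amplifiers.* On the hypercubic lattice, take

$$\mathcal L=\sum_r\big\{(1+\epsilon)\mathcal D[a_r]+\mathcal D[a_r^\dagger]\big\}+\sum_{\langle rr'\rangle}\mathcal D[a_r-a_{r'}].$$

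We consider quantities per site in the infinite-lattice limit. Each momentum mode stays thermal, with

$$\dot n=1-\epsilon_kn,\qquad \epsilon_k=\epsilon+\omega_k,\qquad \omega_k=2\sum_i(1-\cos k_i).$$

Its QFI is $\epsilon_k^{-2}/(1+\epsilon_k)$, and integrating over $k$ gives $\alpha=2-d/2$.

The mode produces entropy at the rate $[\ln(1+1/n)-\ln(1+\epsilon_k)]\,\dot n$. This equals $\epsilon_k$ times the sum of the relative entropies in both directions, which gives the first hypothesis in Eq. (13). The tilt lowers every occupation, so $\Lambda''(\theta)\le\Lambda''(0)$, which gives the second.

Set $x=\epsilon_kn$ and $u=\tau\epsilon_k^2/2$. Then $x$ solves Eq. (B1) with $\lambda=0$ and $b=1/2$, starting from $x=1$. This equation is linear. It gives $x_0\le x\le1$, and $x\to x_0$ at fixed $u$ as $\tau\to\infty$.

By the mean value theorem, the mode contributes

$$\int\vartheta\,\frac{(1-x)^2}x\,du\le2\mathcal F(\tau\omega_k^2/2),\qquad \frac n{n+1}\le\vartheta\le1.$$

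At fixed $u>0$ we have $n\to\infty$, so $\vartheta\to1$.

Now put $k=\tau^{-1/4}q$. Since $\mathcal F(u)=O(1/(1+u))$ and $\omega_k\ge4|k|^2/\pi^2$, dominated convergence applies for $d\le3$. The limit is $2\int\mathcal F(|q|^4/2)\,d^dq/(2\pi)^d$, and exchanging the order of integration gives Eq. (14).

## Appendix F: Proof of Theorem 3

The photon number is a birth–death process with rates

$$d_n=n,\qquad b_n=(n+1)(1-r_{n+1}),\qquad r_k=1-\frac g{1+k/N}.$$

Its steady state is

$$\pi(n)=\frac{g^ne^{-\mathcal V(n)}}{Z_N},\qquad \mathcal V(n)=\sum_{k=1}^n\ln(1+k/N)\le\frac{(n+1)^2}N.$$

At $N=\infty$ the model is Gaussian, with $m=2$, $\gamma=1$ and $Y_+\ge g$. Theorem 1 therefore applies to it.

### 1. Universal window

Let $\mathbb P_N$ and $\mathbb P_\infty$ be the path laws. The first has smaller birth rates and a stochastically smaller initial law, so it is dominated by the second.

Under $\mathbb P_\infty$, the variable $n_t$ is geometric, with mean $O(1/\ell)$ by Appendix C. Here $\ell=\epsilon+\tau^{-1/2}$. Thus $\mathbb E_N(n_t+1)^j=O(\ell^{-j})$ for each fixed $j$.

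Put $y=[1+(n+1)/N]^{-1}$. The relative entropy of the path laws is

$$\mathcal H=D(\rho_0^N\Vert\rho_0^\infty)+\int_0^\tau\mathbb E_N\big[g(n+1)(y\ln y-y+1)\big]\,dt.$$

The initial term is at most the $\chi^2$ divergence, which is $O(N^{-2})$. Also, $y\ln y-y+1\le(1-y)^2\le(n+1)^2/N^2$. Therefore

$$\mathcal H=O\Big(\frac\tau{N^2}\int_0^1\ell^{-3}\,d\epsilon\Big)=O(\tau^2/N^2).$$

Evaluate Eq. (6) for both models on the same path. The jumps of $\mathcal V$ telescope, leaving

$$\sigma_N-\sigma_\infty=\ln\frac{Z_\infty}{Z_N}\bigg|_{t=0}-\mathcal V(n_\tau)-\ln\frac{\rho_\tau^N(n_\tau)}{\rho_\tau^\infty(n_\tau)}.$$

The first term is $O(1/N)$, and the second has mean $O(\tau/N)$. By data processing and Pinsker's inequality, the third has absolute mean at most $\mathcal H+\sqrt{2\mathcal H}$. Hence

$$\mathbb E_N|\sigma_N-\sigma_\infty|=O(\tau/N).\tag{F1}$$

Theorem 1 shows that the characteristic function of $\sigma_\infty$ is analytic in a fixed disc. The moment generating function therefore exists there, and its logarithm has a uniformly bounded second derivative on a smaller disc. For $0<\theta\le\lambda_0/2$, the variational principle gives

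$$\theta\,\big|\mathbb E_N\sigma_\infty-\mathbb E_\infty\sigma_\infty\big|\le\mathcal H+K\theta^2.$$

Take $\theta=\lambda_0\tau/2N$. Together with Eqs. (F1) and (3), this proves the estimate for the mean.

The law of $\sigma_\infty$ under $\mathbb P_\infty$ converges, because its moment generating function converges near zero. Equation (F1) and Pinsker's inequality transfer this limit to $\sigma_N$ under $\mathbb P_N$. This proves (a).

### 2. Return to adiabaticity

Put $a=\sqrt N$ and $\ell_N=\epsilon+1/a$. We have $r_k\ge c\epsilon$ for all $k$, and $r_k\ge1/2a$ for $k\ge a$.

Since $\pi(n+1)/\pi(n)=1-r_{n+1}$, comparison with geometric laws shows that the steady-state mean $\bar n$ and standard deviation $s_n$ are both $O(1/\ell_N)$.

Chen's variational bound [19] states that the gap $\Delta$ of an ergodic birth–death process satisfies, for any positive sequence $w_n$,

$$\Delta\ge\inf_{n\ge0}\frac{I_{n+1}-I_n}{w_n},\qquad I_n=d_nw_{n-1}-b_nw_n.$$

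Choose $w_n=\phi_{n+1}/(n+1)$ with $\phi_n=n+an/(n+a)$. Then $1\le w_n\le2$ and $I_n=\phi_n-\phi_{n+1}+r_{n+1}\phi_{n+1}$.

The sequence $r_k$ increases, and $\phi_{n+1}-\phi_n\ge1$. Hence

$$I_{n+1}-I_n\ge\frac{2a^2}{(n+a+2)^3}+r_{n+1}.$$

Treating $n\le a$ and $n\ge a$ separately gives $\Delta\ge c\ell_N$.

Let $f=\rho_t/\pi$, which is bounded by the maximum principle, and let $\chi^2=\langle(f-1)^2\rangle_\pi$. We use $\partial_t\ln\pi=(\dot g/g)(n-\bar n)$, the inequality $n\ge0$, and Cauchy–Schwarz:

$$\frac{d\chi^2}{dt}\le-2\Delta\chi^2+\frac{\dot g}g\big\langle f^2(\bar n-n)\big\rangle_\pi\le-2\Delta\chi^2+\frac{\dot g}g\big(\bar n\chi^2+2s_n\chi\big).$$

Here $\dot g/g=O(1/\tau)$. If $\tau/N$ is large, then $\bar n\dot g/g\le\Delta$, because $\tau\ell_N^2\ge\tau/N$. It follows that

$$\dot\chi\le-c\ell_N\chi+\frac K{\tau\ell_N}.$$

Since $\chi(0)=0$ and $\ell_N$ decreases with time, $\chi\le K/(\tau\ell_N^2)$.

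Finally, integrating Eq. (4) by parts gives

$$\Sigma_{\rm na}=-D(\rho_\tau\Vert\pi)+\int_0^\tau\frac{\dot g}g\big(\bar n-\langle n\rangle_{\rho_t}\big)\,dt\le K\int_0^1s_n\chi\,d\epsilon\le\frac K\tau\int_0^1\ell_N^{-3}\,d\epsilon=O(N/\tau).$$

This proves (b). ∎
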